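\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hA}{\widehat A}
\newcommand{\hG}{\widehat G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{The finite subgroups of profinite completions of Coxeter groups and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finitely generated Coxeter group and its profinite completion have the same conjugacy classes of finite subgroups, solvable or not. The same holds for every group which acts properly, cocompactly and virtually specially on a CAT(0) cube complex.
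\end{abstract}

A finitely generated residually finite group $G$ is dense in its profinite completion $\hG$, and it is a long-standing problem to decide which finite subgroups the completion contains. There can be many more than in $G$: Lubotzky \cite{Lub} showed that $\hG$ may contain every finite group although $G$ is torsion-free. For groups of geometric origin one hopes for the opposite behaviour, which we formulate as follows.

\begin{definition}\label{def:tc}
A finitely generated residually finite group $G$ is \emph{torsion complete} if the following hold for every finite group $F$.
\begin{enumerate}
\item\label{tc1} Each homomorphism $F\to\hG$ is conjugate in $\hG$ to a homomorphism with image in $G$.
\item\label{tc2} For homomorphisms $\alpha,\beta\colon F\to G$, the set $\{x\in\hG \mid x\alpha x^{-1}=\beta\}$ is the closure of its intersection with $G$.
\end{enumerate}
\end{definition}

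For such a group, the inclusion $G\to\hG$ induces a bijection on conjugacy classes of finite subgroups. The centralizer and the normalizer of a finite subgroup of $G$ are dense in their profinite counterparts. In particular, the finite subgroups of $G$ can be read off from its finite quotients.

Earlier work on this problem follows three lines.
\begin{enumerate}
\item Zalesskii and Mel'nikov \cite{ZM} proved that a finite group acting on a profinite tree fixes a vertex. This locates the finite subgroups of $\hG$ when $G$ is virtually free. Kropholler and Wilson \cite{KW} treated polycyclic groups.
\item Linnell and Schick \cite{LS} used the cohomology of a completion to control torsion, one prime at a time. For groups which are good in the sense of Serre, Minasyan and Zalesskii \cite{MZ} dealt in this way with subgroups of prime order, and Boggi and Zalesskii \cite{BZ} with $p$-subgroups. Under further hypotheses, which hold for virtually compact special toral relatively hyperbolic groups, \cite{BZ} reaches solvable subgroups. Hughes, M\"oller and Varghese \cite{HMV} apply \cite{BZ} to the $p$-subgroups of Coxeter groups.
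\item\label{line:LOS} Linnell, Okun and Schick \cite{LOS} moved this kind of control from right-angled Artin groups to right-angled Coxeter groups. They observed that it survives passage to retracts and to suitable subgroups of finite index, and they linked the two classes by a construction of Davis and Januszkiewicz \cite{DJ}.
\end{enumerate}
The cohomological method has a natural limit. It treats the completion as an acyclic space, and the alternating group $A_5$ acts on a disc without fixed points \cite{FR}. To our knowledge, non-solvable subgroups of $\hG$ have remained open even for hyperbolic Coxeter groups. Our main result removes all restrictions on $F$.

\begin{theorem}\label{thm:main}
The following groups are torsion complete:
\begin{enumerate}
\item all finitely generated Coxeter groups;
\item\label{main:cub} all groups acting properly and cocompactly on a CAT(0) cube complex $X$ such that some subgroup $N$ of finite index acts freely with $X/N$ special.
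\end{enumerate}
\end{theorem}

By Agol's theorem \cite{Agol}, the second class contains every hyperbolic group with a proper cocompact action on a CAT(0) cube complex. Note that in \ref{main:cub} the whole group has to act. We make no claim about arbitrary abstract finite extensions of compact special groups.

\begin{corollary}\label{cor:main}
Let $W$ be a finitely generated Coxeter group.
\begin{enumerate}
\item\label{cor1} Every finite subgroup of $\widehat W$ is conjugate into a finite standard parabolic subgroup of $W$. Non-conjugate finite subgroups of $W$ have non-conjugate images in some finite quotient. The poset of conjugacy classes of finite subgroups of $W$ is determined by $\widehat W$.
\item\label{cor2} Let a finite group $F$ act on a compact connected non-positively curved special cube complex $Y$, and let $1\to\pi_1Y\to G\to F\to1$ be the associated extension. Then the components of $Y^F$ correspond bijectively to the $\widehat{\pi_1Y}$-conjugacy classes of sections of $\hG\to F$.
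\end{enumerate}
\end{corollary}

The second sentence of \ref{cor1} answers a question of Corson, Hughes, M\"oller and Varghese \cite{CHMV}, who proved it for even Coxeter groups. Along the way we find that parabolic subgroups of Coxeter groups are virtual retracts (Proposition \ref{prop:cox}), which answers Question 1 of \cite{HMV}.

The proof adopts the scheme of \cite{LOS}. We show that torsion completeness passes to retracts and to subgroups of finite index, and we use this to reduce everything to right-angled Artin groups extended by graph automorphisms. For these groups cohomology handles the case of prime order. The step beyond solvable groups is a fixed point theorem, Theorem \ref{thm:fix}, proved by induction on how often a hyperplane crosses its translates.

\begin{definition}
Let $\Gamma$ be a finite simplicial graph with vertex set $V$. We write $\lk(s)$ for the set of neighbours of $s\in V$, and $A_\Gamma$ and $W_\Gamma$ for the right-angled Artin and Coxeter groups in which adjacent vertices commute. The \emph{octahedralization} $O\Gamma$ has vertex set $V\times\Z/2$, with $(s,\varepsilon)$ adjacent to $(t,\eta)$ if $s$ is adjacent to $t$. A \emph{virtual retract} of a group is a retract of one of its subgroups of finite index.
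\end{definition}

Throughout, $Q$ is a finite group acting on $\Gamma$, not necessarily faithfully. All our retractions come from the next lemma, an equivariant form of the canonical completion and retraction of Haglund and Wise \cite{HW}.

\begin{lemma}\label{lem:biset}
Let $\Pi$ be $A_\Gamma$ or $W_\Gamma$, and let $\iota\colon G\to\Pi\rtimes Q$, $g\mapsto c_g\bar g$, be a homomorphism. Let $Z$ be a set with a left $G$-action and a right $\Pi$-action such that
\begin{itemize}
\item $g(z\cdot a)=(gz)\cdot\bar g(a)$ for all $g\in G$, $z\in Z$, $a\in\Pi$;
\item $G$ has finitely many orbits in $Z$;
\item some $b\in Z$ satisfies $b\cdot c_g=gb$ for all $g$, and its stabilizer in $G$ injects into $Q$.
\end{itemize}
Then $\iota$ embeds $G$ as a virtual retract.
\end{lemma}

\begin{proof}
The formulas $g(z,q)=(gz,\bar gq)$ and $(z,q)\cdot aq'=(z\cdot q(a),qq')$ define commuting actions of $G$ and $\Pi\rtimes Q$ on $Z\times Q$. The point $b'=(b,1)$ has trivial stabilizer in $G$, and $b'\cdot\iota(g)=gb'$. There are finitely many $G$-orbits, so the subgroup of $\Pi\rtimes Q$ preserving $Gb'$ has finite index. On this subgroup the rule $b'\cdot k=r(k)b'$ defines a homomorphism $r$ to $G$, and $r\iota$ is the identity.
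\end{proof}

Suppose that $G$ acts on a CAT(0) cube complex $X$ and that a homomorphism $G\to Q$ is given. A \emph{colouring} of $X$ is an equivariant map from the set of hyperplanes to $V$ with the following property. If two different hyperplanes are dual to edges with a common vertex, then their colours are different, and these colours are adjacent exactly when the hyperplanes cross.

Given a colouring, a vertex $x$ and a colour $\sigma$, let $x\cdot\sigma$ be the other end of the edge of colour $\sigma$ at $x$. If there is no such edge, put $x\cdot\sigma=x$. Two edges at a vertex with adjacent colours $\sigma,\tau$ span a square. Hence $x$ has an edge of colour $\tau$ if and only if $x\cdot\sigma$ has one, and the involutions $\sigma$ and $\tau$ commute. We obtain a right action of $W_\Gamma$ on the vertex set $X^0$ which satisfies the first condition of Lemma \ref{lem:biset}.

Fix a vertex $b$, and let $c_g\in W_\Gamma$ be the product of the colours along an edge path from $b$ to $gb$. This is independent of the path because $X$ is simply connected. The map $\iota(g)=c_g\bar g$ is a homomorphism, and $b\cdot c_g=gb$.

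\begin{proposition}\label{prop:retracts}~
\begin{enumerate}
\item\label{ret:DJ} $W_\Gamma\rtimes Q$ is a virtual retract of $A_{O\Gamma}\rtimes Q'$, where $Q'=(\Z/2)^V\rtimes Q$ acts on $O\Gamma$ in the natural way.
\item\label{ret:cub} Every group as in Theorem \ref{thm:main}(\ref{main:cub}) is a virtual retract of some $W_\Gamma\rtimes Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{ret:DJ} is a variant of the construction in \cite{DJ}. Let $e_s\in(\Z/2)^V$ be the basis element which exchanges $(s,0)$ and $(s,1)$. The assignments
\[
\iota(s)=(s,0)\,e_s\,(s,0)^{-1}=(s,0)(s,1)^{-1}e_s,\qquad \iota(q)=q
\]
respect the relations of $W_\Gamma\rtimes Q$. Let $Z$ be the set of cosets $wW_T$, where $T\subset V$ is a clique, possibly empty, and $W_T=\langle T\rangle$. If $s\notin T$, the parity of the number of letters $s$ in $w$ depends only on $wW_T$. Let $(s,\varepsilon)$ exchange $wW_T$ with $wW_{T\cup\{s\}}$ whenever $s\notin T$, the set $T\cup\{s\}$ is a clique, and this parity is $\varepsilon$. Let it fix all other cosets.

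If $s$ and $t$ are adjacent, applying $(t,\eta)$ does not affect whether $(s,\varepsilon)$ moves a coset. When both move it, they act on four cosets $wW_{T\cup J}$, $J\subset\{s,t\}$, by adding or deleting $s$ and $t$. So the two involutions commute, and $A_{O\Gamma}$ acts on $Z$. Take $b=W_\emptyset$. Then $b\cdot(s,0)(s,1)^{-1}=sb$. Thus the identity $b\cdot c_g=gb$ holds for generators, and hence for all $g$. Lemma \ref{lem:biset} applies.

For \ref{ret:cub}, by \cite[Section 3]{HW} we may shrink $N$ so that it is normal and $X/N$ is C-special. Then the $1$-skeleton of $X/N$ is simplicial, and its hyperplanes do not self-intersect, self-osculate or inter-osculate. Let $\Gamma$ be their crossing graph and $Q=G/N$. The projection to $X/N$ is a colouring, and Lemma \ref{lem:biset} applies with $Z=X^0$.
\end{proof}

The next statement plays the role of the inheritance principle of \cite{LOS}.

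\begin{proposition}\label{prop:inherit}
Let $G$ be torsion complete and let $H\le G$.
\begin{enumerate}
\item If $H$ has finite index, then $H$ is torsion complete.
\item If $H$ is a retract of $G$, then $H$ is torsion complete.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $\widehat H$ is open in $\hG$, with $\widehat H\cap G=H$ and $\hG=\widehat HG$. Write a homomorphism $F\to\widehat H$ as $x\beta x^{-1}$ with $\beta(F)\subset G$, and write $x=hg$ with $h\in\widehat H$, $g\in G$. Then $g\beta g^{-1}$ takes values in $\widehat H\cap G=H$. This gives condition \ref{tc1} of Definition \ref{def:tc}. Condition \ref{tc2} follows by intersecting with the open set $\widehat H$.

In the second case the retraction extends to a continuous retraction $\hG\to\widehat H$. Both conditions follow by applying it to the conjugating elements.
\end{proof}

We now turn to $A=A_\Gamma$. For $T\subset V$ let $A_T=\langle T\rangle$, and let $\rho_T\colon A\to A_T$ be the retraction which kills the other generators. We use the same symbol for its extension $\hA\to\hA_T$. Since $\rho_T\rho_{T'}=\rho_{T\cap T'}$, we have $\hA_T\cap\hA_{T'}=\hA_{T\cap T'}$. A set $x\hA_T$ is called a \emph{$T$-coset}, or a \emph{standard coset} if $T$ is not specified.

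\begin{lemma}\label{lem:helly}
Let $P_i$ be a $T_i$-coset for $1\le i\le n$. If the $P_i$ meet pairwise, then $\bigcap P_i$ is a $(\bigcap T_i)$-coset. In particular, it is non-empty.
\end{lemma}

\begin{proof}
The case $n=2$ is clear, so by induction it suffices to treat $n=3$. After a translation, $1\in P_1\cap P_2$. Choose $a\in P_1\cap P_3$ and $b\in P_2\cap P_3$, and put $c=\rho_{T_2}(a)\in P_1\cap P_2$. Then $c^{-1}b=\rho_{T_2}(a^{-1}b)\in\hA_{T_3}$, so $c\in P_3$.
\end{proof}

We use the following facts about profinite trees; see \cite[Chapters 2, 4 and 6]{Ribes}.
\begin{itemize}
\item[(T1)] Suppose that $A$ is the fundamental group of a finite graph of groups whose vertex and edge groups have the form $A_T$. Replacing the cosets $aA_T$ in the Bass--Serre tree by the cosets $x\hA_T$ gives a profinite tree. (The splitting is efficient because the $A_T$ are retracts.)
\item[(T2)] A connected closed subgraph of a profinite tree is a subtree. The closure of an abstractly connected subgraph is connected. A non-empty intersection of subtrees is a subtree.
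\item[(T3)] A finite group acting on a profinite tree, preserving the orientation of edges, fixes a vertex \cite{ZM}.
\end{itemize}

\begin{definition}
Let a finite group $F$ act on $\Gamma$, and hence on $\hA$ by automorphisms. An \emph{affine action} is an action $(f,x)\mapsto f\cdot x$ on the set $\hA$ such that $f\cdot(xa)=(f\cdot x)f(a)$ for all $x,a\in\hA$.

The \emph{complexity} $d(s)$ of $s\in V$ is the number of $f\in F$ with $fs\in\{s\}\cup\lk(s)$. A \emph{hyperplane} is a pair $(s,H)$, where $H$ is a $\lk(s)$-coset. It is \emph{full} if $f\cdot H$ meets $H$ for all of these $d(s)$ elements $f$.
\end{definition}

An affine action takes $T$-cosets to $fT$-cosets. If it preserves a $T$-coset $x\hA_T$, then $a\mapsto xa$ identifies the restricted action with an affine action on $\hA_T$.

Our aim is to produce such an invariant coset from a full hyperplane. As in the study of partial conjugations of right-angled Artin groups \cite{Lau}, the components of the complement of a star are the relevant objects. Say that two sets of vertices \emph{touch} if they intersect or are joined by an edge.

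\begin{lemma}\label{lem:graph}
Let $\Delta$ be a finite vertex-transitive graph with at least two vertices, such that both $\Delta$ and its complement are connected. Then to each vertex $s$ one can assign a non-empty connected set of vertices $C_s$ not touching $\{s\}$, equivariantly under all automorphisms, so that any two of the sets $C_s$ touch.
\end{lemma}

\begin{proof}
Consider the non-empty connected sets which fail to touch some vertex. They exist because $\Delta$ is not complete. Call those of maximal cardinality \emph{large}. For a large set $C$, let $\partial C$ be the set of vertices outside $C$ with a neighbour in $C$. Every $u\in\partial C$ is adjacent to every $t\notin C\cup\partial C$, since otherwise $C\cup\{u\}$ would contradict maximality.

Suppose that two large sets $C$ and $C'$ do not touch. Then $\partial C$ is completely joined to $C'$, and $\partial C'$ is completely joined to $C$. It follows that $\partial C=\partial C'$, and that this set is completely joined to all other vertices. It is non-empty because $\Delta$ is connected. So the complement of $\Delta$ is disconnected, a contradiction.

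Hence any two large sets touch. By transitivity, for each $s$ there is a large set $C_s$ not touching $\{s\}$. It is unique, because the union of two such sets is connected and does not touch $\{s\}$.
\end{proof}

\begin{lemma}\label{lem:full}
Suppose that an affine action has a full hyperplane $(s_0,H)$, and let $O$ be the $F$-orbit of $s_0$. Then $F$ preserves a $(V\setminus O)$-coset.
\end{lemma}

\begin{proof}
By fullness, $H_{fs_0}=f\cdot H$ is a well-defined equivariant family of cosets indexed by $O$, and $H_s$ meets $H_t$ whenever $s$ and $t$ are adjacent. Let $O_1,\dots,O_r$ be the components of the complement of the graph induced on $O$. Vertices in different $O_i$ are adjacent in $\Gamma$. The stabilizer $F_1$ of $O_1$ is transitive on $O_1$. Put $T=V\setminus O_1$. We claim:
\begin{quote}
There is an $F_1$-invariant $T$-coset $P_1$ which meets every standard coset that meets all $H_s$, $s\in O_1$.
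\end{quote}
Granting this, translate $P_1$ to obtain corresponding cosets $P_i$ for the $O_i$. Let $i\ne j$. Each $H_t$ with $t\in O_j$ meets all $H_s$ with $s\in O_i$, so it meets $P_i$. Therefore $P_i$ meets $P_j$. By Lemma \ref{lem:helly}, $\bigcap P_i$ is an $F$-invariant $(V\setminus O)$-coset.

We prove the claim in three cases. If $O_1=\{s\}$, let $P_1$ be the $T$-coset containing $H_s$.

Next suppose that $O_1$ spans a connected subgraph of $\Gamma$ with at least two vertices. Choose sets $C_s\subset O_1$ as in Lemma \ref{lem:graph}. For $c\in C_s$ we have $s\notin\lk(c)$, so $H_c$ lies in a single $(V\setminus\{s\})$-coset. As $C_s$ is connected, this coset $R_s$ does not depend on $c$. Since $C_s$ and $C_t$ touch, $R_s$ meets $R_t$. By Lemma \ref{lem:helly}, $P_1=\bigcap_{s\in O_1}R_s$ is a $T$-coset, and it is $F_1$-invariant. A standard coset which meets all $H_c$, $c\in O_1$, meets all $R_s$. By the same lemma it meets $P_1$.

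Finally suppose that $O_1$ spans a subgraph with components $D_1,\dots,D_k$, where $k\ge2$. Then $A$ is the amalgam of the groups $A_{T\cup D_j}$ over $A_T$. The profinite tree $\cT$ of (T1) has as vertices the $T$-cosets and the $(T\cup D_j)$-cosets, with an edge from $x\hA_T$ to $x\hA_{T\cup D_j}$ for all $x$ and $j$. The group $F_1$ acts on $\cT$.

For a standard coset $P$, let $\cT(P)$ be the closed subgraph formed by these edges for $x\in P$, together with their ends. Its vertices are exactly those which meet $P$. For each $x$ and each generator $t$, the points $x$ and $xt$ lie in a common vertex of $\cT$. Hence $\cT(P)$ is a subtree by (T2).

For $s\in D_j$ the coset $H_s$ lies in a $(T\cup D_j)$-coset $w_s$. Let $\cT_0$ be the smallest subtree containing all $w_s$, $s\in O_1$. It is $F_1$-invariant, so by (T3) it contains a fixed vertex $P_1$. Since $F_1$ permutes the $D_j$ transitively, $P_1$ is a $T$-coset. If $P$ meets all $H_s$, $s\in O_1$, then $\cT(P)\supset\cT_0$, so $P$ meets $P_1$.
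\end{proof}

\begin{theorem}\label{thm:fix}
Every affine action of a finite group $F$ on $\hA_\Gamma$ has a fixed point.
\end{theorem}

\begin{proof}
Let $k$ be the maximal complexity of a vertex of $\Gamma$, and let $n$ be the number of vertices which attain it. We fix $F$ and use lexicographic induction on $(k,n)$, starting from the empty graph. If there is a full hyperplane $(s,H)$ with $d(s)=k$, then Lemma \ref{lem:full} allows us to delete the orbit of $s$, and the induction hypothesis applies. So assume that there is none.

Let $U$ be a characteristic subgroup of finite index in $A$ contained in the kernel of $A\to(\Z/2)^V$. Denote images in $\bar A=A/U$ by bars. The affine action descends to $\bar A$, and we define hyperplanes of $\bar A$ and their fullness as before. For fixed $s$, the set of $x\in\hA$ for which $(s,\bar x\bar A_{\lk(s)})$ is full is closed and decreases with $U$. If $x$ lies in all these sets, then $(s,x\hA_{\lk(s)})$ is full, by compactness. So we can choose $U$ such that $\bar A$ has no full hyperplane $(s,\bar H)$ with $d(s)=k$.

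Let $\Gamma'$ be the graph whose vertices are the hyperplanes of $\bar A$. Two of them, $(s,\bar H)$ and $(t,\bar K)$, are adjacent if $s$ and $t$ are adjacent and $\bar H\cap\bar K\neq\emptyset$. The group $F$ acts on $\Gamma'$. The complexity of $(s,\bar H)$ is at most $d(s)$, with equality only if it is full. Thus all vertices of $\Gamma'$ have complexity less than $k$, and the theorem holds for $A'=A_{\Gamma'}$. It remains to construct an affine action on $\widehat{A'}$ and an equivariant map $\widehat{A'}\to\hA$.

Label the step from $x\in\hA$ to $xs$ by $h(x,s)=(s,\bar x\bar A_{\lk(s)})$. If $t\in\lk(s)$, then $h(xt,s)=h(x,s)$, and this vertex of $\Gamma'$ is adjacent to $h(x,t)$. So reading the labels along a word for $a\in A$ gives a well-defined element $\lambda(x,xa)\in A'$, which depends only on $\bar x$ and $a$. These elements are the coordinates of a homomorphism $A\to A'\wr\bar A$. Completing it, we extend $\lambda$ to a continuous map $\hA\times\hA\to\widehat{A'}$.

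For a vertex $h=(s,\bar H)$ of $\Gamma'$ and $x\in\hA$, put
\[
x*h=\begin{cases} xs&\text{if } h(x,s)=h,\\ xs^{-1}&\text{if } h(xs^{-1},s)=h,\\ x&\text{otherwise.}\end{cases}
\]
The first two cases exclude each other because $\bar s\notin\bar A_{\lk(s)}$, and $x\mapsto x*h$ is an involution. Right multiplication by $t^{\pm1}$ with $t\in\lk(s)$ does not change which case applies. Hence adjacent vertices of $\Gamma'$ give commuting involutions, and $A'$ acts on $\hA$ from the right. The action descends to every finite quotient of $A$ lying over $\bar A$, so it extends continuously to $\widehat{A'}$. The identities
\begin{align*}
\lambda(x,y)\lambda(y,z)&=\lambda(x,z), & x*\lambda(x,y)&=y,\\
f(\lambda(x,y))&=\lambda(f\cdot x,f\cdot y), & f\cdot(x*a')&=(f\cdot x)*f(a')
\end{align*}
hold for single steps and generators, and hence in general by continuity.

The two identities on the left show that $f\cdot a'=\lambda(1,f\cdot1)f(a')$ is an affine action on $\widehat{A'}$. The two on the right give
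\[
1*(f\cdot a')=(f\cdot1)*f(a')=f\cdot(1*a').
\]
So if $a'$ is a fixed point in $\widehat{A'}$, then $1*a'$ is a fixed point in $\hA$.
\end{proof}

For the second half of Definition \ref{def:tc} we have to determine the subgroup $\hA^F$ fixed by the graph automorphisms themselves. For an $F$-orbit $O\subset V$ which is a clique, put $z_O=\prod_{s\in O}s$. The first part of the next lemma is known in greater generality \cite{Crisp}.

\begin{lemma}\label{lem:fixed}~
\begin{enumerate}
\item\label{fixed1} The group $C=A^F$ is the right-angled Artin group on the elements $z_O$, where $z_O$ and $z_{O'}$ are adjacent if $O\cup O'$ is a clique.
\item\label{fixed2} The map $\widehat C\to\hA$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\ne c\in C$. The letters $s^{\pm1}$ with which a reduced word for $c$ can begin form an $F$-invariant set, and they belong to distinct, pairwise adjacent vertices. So some $z_O^{\pm1}$ can be split off from $c$, which shortens it. Thus the $z_O$ generate $C$. If one vertex of $O$ is adjacent to all of $O'$, then every vertex of $O$ is. Hence a reduced word in the $z_O$ expands to a reduced word in $A$. This proves \ref{fixed1}.

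For \ref{fixed2} we use induction on $|V|$. Let $M$ be a normal subgroup of finite index in $C$. We need a subgroup of finite index in $A$ whose intersection with $C$ lies in $M$. We may assume that there is an orbit $O$ which is a clique. Choose $s\in O$, and put $T=V\setminus O$, $L=\bigcap_{t\in O}\lk(t)$, $C_T=C\cap A_T$ and $C_L=C\cap A_L$. By induction, and because $A_T$ is a retract, there is $U\le A$ of finite index with $U\cap C_T\le M$. We may take $U$ invariant under all endomorphisms of $A$. Then $F$ and all our retractions descend to $\bar A=A/U$.

By \ref{fixed1}, $C$ is an HNN extension of $C_T$ over $C_L$ with stable letter $z_O$. Likewise $A$ is an HNN extension of $A_{V\setminus\{s\}}$ over $A_{\lk(s)}$ with stable letter $s$. The inclusion $C\to A$ induces a map of Bass--Serre trees, and hence a map of quotient graphs
\[
\Theta_C=(U\cap C)\backslash\cT_C\longrightarrow U\backslash\cT_A=\Theta_A .
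\]
This map is injective. Indeed, if $c\in C$ and $\bar c\in\bar A_{\lk(s)}$, then by symmetry $\bar c\in\bar A_{\lk(t)}$ for all $t\in O$. So $\bar c=\rho_L(\bar c)\in\bar C_L$. This proves injectivity on edges, and the same argument with $T$ in place of $L$ works for vertices. Therefore $\pi_1\Theta_A$ retracts onto $\pi_1\Theta_C$.

The homomorphism $U\cap C\to C/M$ kills all vertex stabilizers, so it factors through $\pi_1\Theta_C$. It therefore extends to $U$ by way of $U\to\pi_1\Theta_A\to\pi_1\Theta_C$. The kernel of the extension is the subgroup we need.
\end{proof}

\begin{proposition}\label{prop:dense}
For every finite group $F$ acting on $\Gamma$, the group $\hA^F$ is the closure of $A^F$.
\end{proposition}

\begin{proof}
Suppose first that $F$ has prime order $p$. This is the cohomological step. The group $G=A\rtimes F$ virtually has a finite classifying space. It is good, meaning that $H^*(\hG;M)\to H^*(G;M)$ is an isomorphism for all finite modules $M$; see \cite{Lor,MZ}. For such a group, \cite[Theorem A]{BZ} states that the centralizer in $\hG$ of a finite $p$-subgroup of $G$ is the closure of its centralizer in $G$. Applied to $F$, this is the assertion.

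For cyclic $F$ we use induction on $|F|$. Let $F_1$ be a subgroup of prime index. By induction and Lemma \ref{lem:fixed}, $\hA^{F_1}$ is the profinite completion of the right-angled Artin group $A^{F_1}$. The group $F/F_1$ acts on the latter by graph automorphisms, so the case of prime order applies.

For general $F$ we use induction on $|V|$. Put $D=\hA^F$ and $D_f=\hA^{\langle f\rangle}$ for $f\in F$. We know that $D_f$ is topologically generated by the elements $z_{O'}$, where $O'$ runs through the $\langle f\rangle$-orbits which are cliques. Fix an $F$-orbit $O$ and $s\in O$. By symmetry, $D\cap\hA_{V\setminus\{s\}}=D\cap\hA_{V\setminus O}$, and by induction this group lies in the closure of $A^F$. If $O$ is not a clique, then some $\langle f\rangle$-orbit of $s$ is not a clique. In that case $D\le D_f\le\hA_{V\setminus\{s\}}$, and we are done.

So let $O$ be a clique. Consider the profinite tree of the HNN extension with stable letter $s$. Its edge $e=\hA_{\lk(s)}$ joins $v=\hA_{V\setminus\{s\}}$ to $sv$. One of the generators of $D_f$ takes $v$ to $sv$, and the others fix $v$. By (T2), each $D_fv\cup D_fe$ is a subtree, and so is their intersection $\cT'$.

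Let $P$ be a vertex or an edge of $\cT'$, regarded as a standard coset. For each $f$ it contains a point fixed by $f$. Hence the cosets $f(P)$, $f\in F$, meet pairwise. By Lemma \ref{lem:helly} their intersection is an $F$-invariant standard coset, and by Theorem \ref{thm:fix} it contains a point of $D$. This shows that $\cT'=Dv\cup De$.

Let $E$ be an open subgroup of $D$ containing $z_O$ and $D\cap\hA_{V\setminus\{s\}}$. The map $\cT'\to D/E$ given by $dv\mapsto dE$ and $de\mapsto dE$ is well defined, continuous and onto. It has the same value on an edge $de$ as on its ends $dv$ and $dz_Ov$. Since $\cT'$ is connected, $E=D$. Thus $D$ is topologically generated by $z_O$ and $D\cap\hA_{V\setminus\{s\}}$, and both lie in the closure of $A^F$.
\end{proof}

\begin{proposition}\label{prop:artin}
The group $A_\Gamma\rtimes Q$ is torsion complete.
\end{proposition}

\begin{proof}
Its completion is $\hA\rtimes Q$. Let $\alpha\colon F\to\hA\rtimes Q$ be a homomorphism, and write $\alpha(f)=c_f\bar\alpha(f)$. Then $F$ acts on $\Gamma$ through $\bar\alpha$, and $f\cdot x=c_ff(x)$ is an affine action. By Theorem \ref{thm:fix} it has a fixed point $x$, and then $x^{-1}\alpha x=\bar\alpha$. This proves condition \ref{tc1} of Definition \ref{def:tc}.

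If $\alpha$ takes values in $A\rtimes Q$, we can choose $x$ in $A$. Indeed, $F$ then acts on the universal cover of the Salvetti complex, which is CAT(0), and it preserves the orientation of edges. So it preserves a cube and fixes the initial vertex of that cube. To check condition \ref{tc2} we may therefore assume that $\alpha$ and $\beta$ take values in $Q$. An element $xq$ conjugates $\alpha$ to $\beta$ if and only if $q\alpha q^{-1}=\beta$ and $x$ is fixed by $\beta(F)$. Now apply Proposition \ref{prop:dense}.
\end{proof}

It remains to reach arbitrary Coxeter groups. Haglund and Wise \cite{HWcox} virtually embed them in right-angled ones by means of the Niblo--Reeves cube complex \cite{NR}. The action on this complex fails to be cocompact when there is an irreducible affine parabolic subgroup of rank at least $3$ \cite{CM}, so Lemma \ref{lem:biset} does not apply directly. We show that the non-compact directions are Euclidean, and we close them up by translations. Lemma \ref{lem:cocompact} below is a quantitative form of the criterion of \cite{CM}, and its proof is related to arguments of Caprace \cite{Cap}. A virtual retraction onto a subgroup of finite index in the Coxeter group is stated in \cite{Gen}. We need the whole group, and we do not use that statement.

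Let $(W,S)$ be a Coxeter system of finite rank. Consider its standard representation on $\R^S$, with simple roots $\alpha_s$ and invariant form $B$. The elements of $W$ are called chambers. A root $\alpha$ defines a wall with half-spaces $\alpha^+=\{w\mid w^{-1}\alpha>0\}$ and $\alpha^-=W\setminus\alpha^+$. We use three standard facts; see \cite[Chapter 4]{BB} and \cite[Theorem 4.3]{Kac}.
\begin{itemize}
\item[(R1)] The walls of $\alpha$ and $\beta$ cross if and only if $|B(\alpha,\beta)|<1$. Such pairs form finitely many $W$-orbits, so $B$ takes finitely many values on them. If $B(\alpha,\beta)\ge1$, then $\alpha^+$ and $\beta^+$ are nested.
\item[(R2)] Let $\beta$ be a positive root of depth $n$, that is, let $n$ be the least length of a chamber in $\beta^-$. There is a reduced word $s_1\cdots s_n$ such that the roots $\gamma_i=s_1\cdots s_{i-1}\alpha_{s_i}$ satisfy $\gamma_n=\beta$ and $B(\gamma_i,\beta)>0$. The sum of the coefficients of $\beta$ is $1+2\sum_{i<n}B(\gamma_i,\beta)$. By (R1), only finitely many positive roots have coefficient sum below a given bound.
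\item[(R3)] Let $I\subset S$ be connected in the Coxeter diagram, with $W_I$ infinite. If a vector $u$ with support $I$ and positive coefficients satisfies $B(u,\alpha_s)\ge0$ for all $s\in I$, then equality holds throughout and $W_I$ is affine.
\end{itemize}

A vertex of the Niblo--Reeves complex $X$ is a choice of one half-space for each wall, such that the chosen half-spaces meet pairwise and all but finitely many of them contain the chamber $1$. Every chamber defines a vertex. The distance between two vertices is the number of walls at which they differ. The complex $X$ is CAT(0), locally finite and finite-dimensional, and its hyperplanes are the walls \cite{NR}.

From now on $P$ denotes an irreducible affine parabolic subgroup, say $P=gW_Ig^{-1}$. Let $\Phi_P$ be its set of roots and $\Phi_P^\perp$ the set of roots orthogonal to $\Phi_P$. The walls which cut the residue $\cR=gW_I$ are exactly those of $\Phi_P$. Let $\delta_P$ span the radical of $B$ on the span of $\Phi_P$. Then
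\begin{equation}\label{eq:delta}
\text{a root is orthogonal to $\delta_P$ if and only if it lies in $\Phi_P\cup\Phi_P^\perp$.}
\end{equation}
To see this, take $g=1$ and give $\delta_P$ positive coefficients. Then $B(\delta_P,\alpha_s)\le0$ for all $s$, with equality only if $s\in I$ or $s$ is orthogonal to $I$. Now use that the support of a root is connected.

The walls of $P$ fall into finitely many parallel classes, say $d$ of them. Each class is ordered like $\Z$, its roots are congruent modulo $\R\delta_P$ up to sign, and walls from different classes cross. So the possible choices of half-spaces for these walls form a grid $X_P\cong\Z^d$. Let $\pi_P\colon X^0\to X_P$ be the restriction map. Projection to the residue shows that $\pi_P(W)=\pi_P(\cR)$. The \emph{excess} of a point of $X_P$ is its distance from this set, and $e_P(x)$ denotes the excess of $\pi_P(x)$.

\begin{lemma}\label{lem:deep}
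There is a constant $K$ such that the following hold for every $P$ and every vertex $x$ with $e_P(x)>K$. We call such a vertex \emph{$P$-deep}.
\begin{enumerate}
\item\label{deep1} Every edge at $x$ is dual to a wall of $\Phi_P\cup\Phi_P^\perp$.
\item\label{deep2} For each $y\in X_P$, replacing $\pi_P(x)$ by $y$ and keeping all other choices gives a vertex $x[y]$.
\item\label{deep3} If $x[y]$ is $P'$-deep and $P'\ne P$, then $\Phi_P$ is orthogonal to $\Phi_{P'}$. In particular, $\pi_{P'}(x[y])=\pi_{P'}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\notin\Phi_P\cup\Phi_P^\perp$ be a root, with sign chosen so that $\cR\subset\beta^+$. By \eqref{eq:delta}, the values of $B(\beta,\cdot)$ on the coherently oriented roots of a parallel class are distinct. By (R1), $\beta$ crosses at most $K$ walls of $P$, with $K$ independent of $\beta$ and $P$.

Consider a wall of $P$ which does not cross $\beta$. Both of its half-spaces meet $\cR\subset\beta^+$, so one of them contains $\beta^-$. A vertex which chooses $\beta^-$ therefore agrees at this wall with every chamber in $\beta^-$. Such a vertex has $e_P\le K$. In other words, every $P$-deep vertex chooses $\beta^+$.

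This gives \ref{deep1}, since crossing $\beta$ does not change $e_P$. It also gives \ref{deep2}, since each half-space of $P$ meets each such $\beta^+$ and both half-spaces of each wall of $\Phi_P^\perp$.

By \ref{deep2}, the vertex $x[y]$ has edges dual to two consecutive walls in each parallel class of $P$. The roots of these walls span the same space as $\Phi_P$. If $x[y]$ is $P'$-deep, they are orthogonal to $\delta_{P'}$ by \ref{deep1}. So \eqref{eq:delta} gives $\Phi_P\subset\Phi_{P'}\cup\Phi_{P'}^\perp$, and by irreducibility $\Phi_P$ lies in one of the two sets. Proper parabolic subgroups of $P'$ are finite, so $\Phi_P\subset\Phi_{P'}$ would force $P=P'$. This proves \ref{deep3}.
\end{proof}

In particular, the subgroups for which a given vertex is deep are pairwise orthogonal, and so finite in number.

\begin{lemma}\label{lem:cocompact}
For each $K'$, the vertices with $e_P\le K'$ for all $P$ form finitely many $W$-orbits.
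\end{lemma}

\begin{proof}
Otherwise there are infinitely many such vertices $x_n$ for which $1$ is a nearest chamber. Let $M_n$ be the finite set of positive roots whose walls separate $1$ from $x_n$. After passing to a subsequence we can choose distinct $\beta_n\in M_n$ whose depths tend to infinity. We may assume that the words given by (R2) converge to an infinite reduced word $s_1s_2\cdots$, with roots $\gamma_1,\gamma_2,\dots$. By (R1) and a diagonal argument we may also assume that each index $i$ is of one of two kinds. It is \emph{good} if $B(\gamma_i,\beta_n)\ge1$ for all large $n$. It is \emph{bad} if $B(\gamma_i,\beta_n)$ equals a constant $b_i\in(0,1)$ for all large $n$.

Let $i$ be good and $n$ large. The half-spaces $\gamma_i^-$ and $\beta_n^-$ are nested, and $s_1\cdots s_i$ lies in the first but not in the second. So $\beta_n^-\subset\gamma_i^-$, and hence $\gamma_i\in M_n$. If there were only $j<\infty$ bad indices, then $s_1\cdots s_{2j+1}$ would be closer to $x_n$ than $1$ is, for large $n$. So there are infinitely many bad indices.

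The $b_i$ take finitely many values and $X$ is finite-dimensional. Hence there are bad indices $i\ne j$ with $b_i=b_j$ such that the walls of $\gamma_i$ and $\gamma_j$ do not cross. Both $\gamma_i^+\cap\gamma_j^+$ and $\gamma_i^-\cap\gamma_j^-$ are non-empty, so $B(\gamma_i,\gamma_j)\ge1$. Put $\alpha=\gamma_i$ and $\alpha'=-\gamma_j$. Then $B(\alpha,\alpha')\le-1$. For large $n$, the root $\beta_n$ is orthogonal to $u=\alpha+\alpha'$ but not to $\alpha$. We show that these $\beta_n$ lie in a single $\Phi_P$.

For this purpose we may apply an element of $W$ to all the roots involved, and change the signs of $\alpha$ and $\alpha'$ simultaneously. We can thus make $\alpha$ and $\alpha'$ positive: first move $\alpha$ to some $\alpha_s$, and if $\alpha'$ is then negative, apply $s$ and change both signs. By (R2) we may assume that the coefficient sum of $u$ is minimal among such positions. Then $B(u,\alpha_s)\le0$ for all $s$. Indeed, this holds if $\alpha_s\in\{\alpha,\alpha'\}$, and for other $s$ the reflection $s$ keeps both roots positive, so minimality applies.

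The support $I$ of $u$ is connected. Let $J=\{s\mid B(u,\alpha_s)=0\}$, and note that $J\setminus I$ is orthogonal to $I$. For large $n$ the support of $\beta_n$ lies in $J$. It is connected and not orthogonal to $I$, so it lies in $J\cap I$. Hence $J\cap I$ has a component $I'$ with $W_{I'}$ infinite. The restriction $u'$ of $u$ to $I'$ satisfies
\[
B(u',\alpha_s)=-B(u-u',\alpha_s)\ge0\qquad(s\in I').
\]
By (R3), $W_{I'}$ is affine and $I\setminus I'$ is orthogonal to $I'$. So $I'=I$, and our assertion follows.

We return to the original position, with $\beta_n\in\Phi_P$ for large $n$. The distinct walls $\beta_n$ separate $\pi_P(1)$ from $\pi_P(x_n)$, so the distance $\ell_n$ between these points tends to infinity. Choose $p_n\in\cR=gW_I$ with $\pi_P(p_n)$ at distance at most $K'$ from $\pi_P(x_n)$. The chambers $p_n$ and $g$ differ only at walls of $P$. Counting the walls of $P$ and the other walls separately gives
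\[
d(p_n,x_n)\le K'+\bigl(d(1,x_n)-\ell_n\bigr)+d(1,g).
\]
For large $n$ this is less than $d(1,x_n)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cox}
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{enumerate}
\item\label{cox1} $W$ is a virtual retract of some $W_\Gamma\rtimes Q$.
\item\label{cox2} Every parabolic subgroup of $W$ is a virtual retract of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first colour $X$; compare \cite{HWcox}. The pairs of different walls which are dual to edges with a common vertex form finitely many $W$-orbits. For crossing pairs this is (R1). Suppose that a non-crossing pair occurs at a $P$-deep vertex $x$. By Lemma \ref{lem:deep}, either it is a pair of consecutive parallel walls of $P$, or both walls belong to $\Phi_P^\perp$. Pairs of the first kind form finitely many orbits. A pair of the second kind also occurs at $x[y]$ for $y\in\pi_P(W)$, and this vertex is deep for fewer subgroups. So we are reduced to vertices with $e_P\le K$ for all $P$. These are dealt with by Lemma \ref{lem:cocompact} and local finiteness.

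The coordinates of the roots and the values of $2B$ on roots lie in a ring $\mathcal O$ of algebraic integers which is finitely generated over $\Z$. For $m\ge1$ let $V$ be the set of roots modulo $m\mathcal O^S$ and modulo sign, and let $Q$ be the image of $W$ in $\mathrm{GL}(\mathcal O^S/m\mathcal O^S)$. Join two different elements of $V$ if the value of $2B$ on them is congruent to its value on some crossing pair. Only finitely many non-congruences are needed for this to be a colouring, so we obtain one for all large $m$. We fix such an $m$, and with it the action of $W_\Gamma$ on $X^0$ and the homomorphism $\iota\colon W\to W_\Gamma\rtimes Q$ based at the chamber $1$.

Next we construct the set $Z$. The translation subgroup of $P$ acts on $X_P\cong\Z^d$ as a lattice $L_P$ of translations, and $\pi_P(W)$ is a finite union of $L_P$-orbits. Let $\Lambda_P$ be $\ell$ times the lattice of all translations of $\Z^d$ orthogonal to $L_P$. These lattices form a $W$-equivariant family. There are finitely many conjugacy classes of subgroups $P$, so we can choose $\ell$ and then $K'\ge K$ such that for all $P$:
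\begin{itemize}
\item[(a)] $\Lambda_P$ preserves the colours of the walls of $X_P$;
\item[(b)] two different points of excess at most $K+2$ never lie in the same $\Lambda_P$-orbit;
\item[(c)] every $\Lambda_P$-orbit contains a point of excess at most $K'$.
\end{itemize}
For (a), note that the colours are periodic along each parallel class, since the class is shifted by some translation in the kernel of $W\to Q$. For (b), the points in question lie within bounded distance of an affine subspace parallel to $L_P$. For (c), $L_P+\Lambda_P$ has finite index in $\Z^d$.

Let $Y$ be the set of vertices $x$ with the following property: whenever $x$ is $P$-deep, the whole orbit $\pi_P(x)+\Lambda_P$ has excess greater than $K$. For $P$-deep $x\in Y$ and $\lambda\in\Lambda_P$, put $x+\lambda=x[\pi_P(x)+\lambda]$. By Lemma \ref{lem:deep}(\ref{deep3}), this vertex is deep for the same subgroups as $x$, and it lies in $Y$. Let $Z$ be the quotient of $Y$ by these moves. The class $[x]$ is the orbit of $x$ under the direct sum of the $\Lambda_P$ for which $x$ is $P$-deep. Every chamber lies in $Y$ and is alone in its class.

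Each class has a representative $x^*$ such that, whenever $x^*$ is $P$-deep, $\pi_P(x^*)$ has minimal excess in its $\Lambda_P$-orbit. By (c) and Lemma \ref{lem:cocompact}, $W$ has finitely many orbits in $Z$. Moreover, every vertex $y$ at distance at most $2$ from $x^*$ lies in $Y$. Otherwise $\pi_P(y)+\lambda$ has excess at most $K$ for some $P$ and some non-zero $\lambda\in\Lambda_P$. Then $\pi_P(x^*)+\lambda$ has excess at most $K+2$. By the choice of $x^*$, so does $\pi_P(x^*)$, and this contradicts (b).

For a colour $\sigma$ we define $[x]\cdot\sigma=[x\cdot\sigma]$, using any representative $x$ with $x\cdot\sigma\in Y$. To see that this is well defined, let $x'=x+\sum\lambda_P$ be another one. By Lemma \ref{lem:deep} and (a), each move matches the edges at the two vertices concerned and preserves their colours. So $x'\cdot\sigma$ arises from $x\cdot\sigma$ by translating each $\pi_P(x\cdot\sigma)$ by $\lambda_P$. If $\lambda_P\ne0$, then by (b) one of these two vertices is $P$-deep. Since it lies in $Y$, both are $P$-deep. Hence $[x'\cdot\sigma]=[x\cdot\sigma]$.

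The relations of $W_\Gamma$ can be checked in the ball of radius $2$ about $x^*$, so $W_\Gamma$ acts on $Z$. This action is compatible with that of $W$. The point $b=[1]$ has trivial stabilizer. Following a gallery from $1$ to $w$, all of whose vertices are chambers, we get $b\cdot c_w=wb$. Now \ref{cox1} follows from Lemma \ref{lem:biset}.

For \ref{cox2} it suffices to consider $W_J$ with $J\subset S$. For large $m$, the same $\Gamma$ and $Q$ also colour the Niblo--Reeves complex of $W_J$. Reading colours along galleries shows that the resulting homomorphism $W_J\to W_\Gamma\rtimes Q$ is the restriction of $\iota$. By the argument above, a subgroup of finite index in $W_\Gamma\rtimes Q$ retracts onto $\iota(W_J)\cong W_J$. Its preimage under $\iota$ has finite index in $W$ and retracts onto $W_J$.
\end{proof}

All ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
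By Proposition \ref{prop:artin}, all groups $A_\Gamma\rtimes Q$ are torsion complete. By Proposition \ref{prop:inherit}, torsion completeness passes to virtual retracts. Proposition \ref{prop:retracts}(\ref{ret:DJ}) therefore gives it for all groups $W_\Gamma\rtimes Q$. The groups in the theorem are virtual retracts of these, by Propositions \ref{prop:cox}(\ref{cox1}) and \ref{prop:retracts}(\ref{ret:cub}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By a theorem of Tits, every finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup. Condition \ref{tc1} of Definition \ref{def:tc} extends this to $\widehat W$. If an element of $\widehat W$ conjugates one finite subgroup of $W$ into another, then by condition \ref{tc2} so does an element of $W$. This identifies the two posets of conjugacy classes. By compactness, finite subgroups which are not conjugate in $\widehat W$ are not conjugate in some finite quotient. This proves \ref{cor1}.

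In \ref{cor2}, the group $G$ satisfies Theorem \ref{thm:main}(\ref{main:cub}) with $N=\pi_1Y$. A finite subgroup of $G$ has a non-empty convex fixed set in the universal cover of $Y$. So the components of $Y^F$ correspond to the $N$-conjugacy classes of sections of $G\to F$. Since $\hG=\widehat NG$, condition \ref{tc1} shows that every section of $\hG\to F$ is $\widehat N$-conjugate to a section with values in $G$. Since $\widehat N$ is open, condition \ref{tc2} shows that two such sections which are $\widehat N$-conjugate are already $N$-conjugate.
\end{proof}

\end{document}
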